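\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[The Dysthe equation in $L^2$]{Global well-posedness for the Dysthe equation in $L^2(\mathbb R^2)$:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of small data global well-posedness for the Dysthe equation in the critical space $L^2(\R^2)$. It uses a single linear estimate, from which H\"older's inequality yields half a derivative on the product of two waves. The theorem of Mosincat, Pilod and Saut also asserts that the solutions lie in a global-in-time resolution space, that the flow map into this space is smooth, and that the solutions scatter. Our argument proves all three assertions when the normalized equation has no cubic term without derivatives. The Dysthe equation does have such a term, and we show that the first two assertions are false for it. We prove that its solutions scatter for small data in $H^4\cap L^{7/6}$. Scattering for all small $L^2$ data is left open.
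\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and its normalized form}

Dysthe's equation \cite{Dy} governs the envelope of a slowly modulated train of gravity waves on deep water, one order beyond the cubic Schr\"odinger approximation. Its derivation is reviewed in \cite{MPS}, where it is written as
\begin{equation}\label{D}
\begin{split}
2i\Big(\partial_t v+\frac12\partial_xv\Big)&-\frac14\partial_x^2v+\frac12\partial_y^2v
-\frac i8\big(\partial_x^3v-6\partial_x\partial_y^2v\big)\\
&=4|v|^2v+2iv(v\partial_x\bar v-\bar v\partial_xv)-10i|v|^2\partial_xv-4v\partial_x\mathcal R_x(|v|^2).
\end{split}
\end{equation}
Here $v(t,x,y)\in\C$, the frequency variable is $\zeta=(\xi,\mu)$, and $\mathcal R_x$ has symbol $-i\xi/|\zeta|$.

The dispersion relation of \eqref{D} degenerates at one frequency, $(\frac23,0)$. Following \cite{MPS}, we move this point to the origin (Lemma~\ref{lem:cov}). The result is an equation of the form
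\begin{equation}\label{E}
\partial_tu+\partial_x(\partial_x^2-3\partial_y^2)u=c|u|^2u+u\,a(D)(|u|^2)+\bar u\,b(D)(u^2),
\qquad u(0)=u_0,
\end{equation}
where $c\in\C$ and $a,b$ are measurable symbols satisfying
\begin{equation}\label{ab}
|a(\zeta)|+|b(\zeta)|\le C|\zeta|.
\end{equation}
For the Dysthe equation, $a$, $b$, $c$ are purely imaginary and $c\neq0$. In view of the identities
\begin{equation}\label{id}
|u|^2\partial_xu=\tfrac12\bar u\,\partial_x(u^2),\qquad
u^2\partial_x\bar u=u\,\partial_x(|u|^2)-\tfrac12\bar u\,\partial_x(u^2),
\end{equation}
the class \eqref{E} also contains all the normalized equations with complex coefficients considered in \cite{MPS}.

\subsection{Main results and comments}

The local theory of \eqref{D} goes back to de Bouard \cite{dB} for analytic data, and to Chihara \cite{Ch} and Koch and Saut \cite{KS} for Sobolev data. Grande, Kurianski and Staffilani \cite{GKS} reached $H^s$, $s>1$, and ruled out a $C^3$ flow map for $s<0$. The critical space was reached by Mosincat, Pilod and Saut. Their main result \cite[Theorem~1.1]{MPS} makes three assertions about data in a small ball of $L^2(\R^2)$:
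\begin{itemize}
\item[(A)] there is a unique solution in a certain space $\Y\subset C(\R;L^2)\cap L^\infty(\R;L^2)$;
\item[(B)] the flow map from the ball to $\Y$ is smooth;
\item[(C)] the solution scatters in $L^2$ as $t\to\pm\infty$.
\end{itemize}
We recall $\Y$, and its version $\Y_T$ on $(-T,T)$, in Section~\ref{sec:spaces}. The modified Novikov--Veselov equation has the same linear part as \eqref{E}. For a model of it, Schottdorf \cite{Sch} had already proved small data scattering in $L^2$, and Nachman, Perry and Tataru \cite{NPT} have since treated the full system with large data. These three works are set in the $U^2$--$V^2$ framework.

Our purpose is to simplify the proof of \cite[Theorem~1.1]{MPS}. That theorem cannot be proved exactly as stated, because (A) and (B) are false for \eqref{D}. We prove the following corrected version, in which $S(t)$ is the linear group of \eqref{E}.

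\begin{theorem}\label{thm:main}
There is $\delta>0$, depending only on the constant in \eqref{ab}, with the following properties.

\noindent\textup{(i)} Let $0<T<\infty$. If $(1+|c|T^{1/3})\|u_0\|_{L^2}^2<\delta^2$, then \eqref{E} has a unique solution $u\in\Y_T$, and the map $u_0\mapsto u\in\Y_T$ is real analytic.

\noindent\textup{(ii)} Let $c=0$. If $\|u_0\|_{L^2}<\delta$, then \eqref{E} has a unique solution $u\in\Y$, the map $u_0\mapsto u\in\Y$ is real analytic, and $S(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$.

\noindent\textup{(iii)} Let $a,b,c$ be purely imaginary, as for the Dysthe equation. Every $u_0$ in the ball
\[
\B=\{u_0\in L^2(\R^2):(1+|c|)\|u_0\|_{L^2}^2<\delta^2\}
\]
gives rise to a global solution $u\in C(\R;L^2)$ with constant $L^2$ norm. For every finite $T$, it is the unique solution in $\Y_T$, and the flow map $\B\to\Y_T$ is real analytic.
\end{theorem}

The restriction to finite $T$ in (iii) cannot be removed.

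\begin{theorem}\label{thm:false}
Consider the Dysthe equation, written in the form \eqref{E}.

\noindent\textup{(i)} The flow map, with values in $L^\infty(\R;L^2)$, is not $C^3$ on any neighborhood of $0$ in $L^2$.

\noindent\textup{(ii)} For all $u_0$ in a dense $G_\delta$ subset of $\B$, there is no solution in $\Y$.
\end{theorem}

\begin{remark}
The step of \cite{MPS} that fails is the low frequency estimate of Corollary~3.6(ii), used in Case~6 of the proof of Proposition~4.1. (All our references are to the arXiv version.) It would give $\|S(t)\varphi\|_{L^4([0,\infty)\times\R^2)}\lesssim\|\varphi\|_{L^2}$ for $\widehat\varphi$ supported in the unit disc. However, $\varphi_\lambda=\lambda\varphi(\lambda\,\cdot)$ has the same $L^2$ norm as $\varphi$, while
\begin{equation}\label{scale}
\|S(t)\varphi_\lambda\|_{L^4([0,\lambda^{-3}]\times\R^2)}^4=\lambda^{-1}\|S(t)\varphi\|_{L^4([0,1]\times\R^2)}^4,
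\end{equation}
which is unbounded as $\lambda\to0$.
\end{remark}

We neither prove nor disprove (C) for \eqref{D}. We obtain it for a smaller class of data.

\begin{theorem}\label{thm:scat}
For the Dysthe equation, if $u_0$ is small in $H^4\cap L^{7/6}(\R^2)$, then the solution belongs to $\Y$, depends analytically on $u_0$ in these norms, and scatters in $L^2$ as $t\to\pm\infty$.
\end{theorem}

Let us describe the proof of Theorem~\ref{thm:main}. When the right-hand side of \eqref{E} is tested against a fourth function, the derivative stands between two quadratic expressions. By the Cauchy--Schwarz inequality, it is therefore enough to prove
\begin{equation}\label{key}
\big\||D|^{1/2}(uv)\big\|_{L^2_{t,x,y}}\lesssim\|u\|_X\|v\|_X
\end{equation}
in a suitable space $X$. We deduce \eqref{key} from H\"older's inequality and the usual Strichartz argument, run with a space variable in the role of time. Comparable and separated frequencies are handled by the same inequality. Moreover, all the Lebesgue exponents exceed $2$, so that $X$ can be taken strictly larger than $V^2_S$. This margin lets us estimate the Duhamel integral by testing it against step functions.

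In comparison with \cite{MPS}, we need no modulation decomposition, no analysis of the resonance function, no $U^2$--$V^2$ duality theorem, no logarithmic interpolation, and no division of the trilinear estimate into cases. Beyond the classical inequalities of real analysis, the only quoted result is the stationary phase bound \eqref{decay}.

Several of the ideas have earlier sources. Mixed norms with a space variable outermost come from Kenig, Ponce and Vega \cite{KPV}. Proposition~\ref{prop:lin} is an analogue of the lateral Strichartz estimates of Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT}. Estimate \eqref{key} has the form of the Ozawa--Tsutsumi estimate \cite{OT} for the one-dimensional Schr\"odinger group. Hadama \cite{Ha} recently based a small data $L^2(\R)$ theory for nonlinearities $u\,a(D)(|u|^2)+c|u|^2u$ on that estimate, by means of a Dyson series; there too, scattering is proved when $c=0$. Lemma~\ref{lem:var} is due to Koch and Tataru \cite{KT} (see also \cite{HHK}), and it plays here the role of the Christ--Kiselev lemma \cite{CK}.

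\medskip
Section~\ref{sec:prel} contains the change of variables and the function spaces, and Section~\ref{sec:str} the proof of \eqref{key}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}. Theorems~\ref{thm:false} and~\ref{thm:scat}, which it does not use, are proved in Section~\ref{sec:long}. Section~\ref{sec:final} returns to assertion (C).

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We write $z=(x,y)$, $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, and $\langle f,g\rangle=\int f\bar g\,dz$. The Fourier transform is taken in $z$ and is unitary. Set
\[
L=\partial_x(\partial_x^2-3\partial_y^2),\qquad w(\zeta)=\xi^3-3\xi\mu^2,\qquad S(t)=e^{-tL}=e^{itw(D)},
\]
and let $S\varphi$ denote the function $t\mapsto S(t)\varphi$. The group $S(t)$ commutes with complex conjugation. The reflection $u\mapsto u(-t,-z)$ replaces $(a(\zeta),b(\zeta),c)$ by $-(a(-\zeta),b(-\zeta),c)$ in \eqref{E}, so we only need to solve the equation for $t\ge0$.

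We have $|\nabla w|=3|\zeta|^2$ and $\det\nabla^2w=-36|\zeta|^2$. Thus the graph of $w$ has nonzero Gaussian curvature away from the origin. The Fourier decay of measures on such surfaces \cite[Chapter~VIII, \S3, Theorem~1]{St} gives
\begin{equation}\label{decay}
\Big|\int_{\R^2}e^{i(tw(\zeta)+z\cdot\zeta)}\psi(\zeta)\,d\zeta\Big|\lesssim_\psi(|t|+|z|)^{-1},
\qquad\psi\in C_c^\infty(\R^2\setminus\{0\}).
\end{equation}

\subsection{Linear transformation}

We keep track of the constants, since it matters that $c\ne0$.

\begin{lemma}\label{lem:cov}
The function $v(t,x,y)=e^{i(\frac23x-\frac8{27}t)}\,u\big(\frac t{16},\frac{5t}{12}-x,\frac y{\sqrt2}\big)$ solves \eqref{D} if and only if $u$ solves \eqref{E} with
\begin{equation}\label{coef}
c=-\frac{320}3\,i,\qquad a(\zeta)=-16i\xi+\frac{32i\xi^2}{\sqrt{\xi^2+\mu^2/2}},\qquad b(\zeta)=56i\xi.
\end{equation}
\end{lemma}

\begin{proof}
Divided by $2i$, equation \eqref{D} reads
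\[
\partial_tv+i\omega(D)v=-2i|v|^2v+v^2\partial_x\bar v-6|v|^2\partial_xv+2iv\,\partial_x\mathcal R_x(|v|^2),
\]
where $\omega=\frac12\xi-\frac18\xi^2+\frac14\mu^2+\frac1{16}\xi^3-\frac38\xi\mu^2$. The linear part is accounted for by
\[
\omega(\tfrac23+\xi,\mu)=\tfrac8{27}+\tfrac5{12}\xi+\tfrac1{16}(\xi^3-6\xi\mu^2).
\]
Factoring out $e^{2ix/3}$ changes the coefficient of the first nonlinear term into $-2i-\frac23i-4i=-\frac{20}3i$ and leaves the others unchanged. It remains to use \eqref{id} and rescale the variables.
\end{proof}

\subsection{Function spaces}\label{sec:spaces}

\begin{definition}
A \emph{step wave} is a finite sum $u=\sum_k\ind_{I_k}(t)S(t)\varphi_k$, where $\varphi_k\in L^2(\R^2)$ and the $I_k$ are disjoint intervals $[\alpha,\beta)$ with $0\le\alpha<\beta\le\infty$. It is \emph{smooth} if the $\varphi_k$ are Schwartz functions. For $1\le r<\infty$, put $[u]_r=(\sum_k\|\varphi_k\|_2^r)^{1/r}$. The Banach space $U^r_S$ consists of the sums $\sum_ju_j$ of step waves with $\sum_j[u_j]_r<\infty$. Its norm is the infimum of $\sum_j[u_j]_r$ over all representations. Throughout the paper,
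\[
p=\tfrac83,\qquad X=U^p_S.
\]
\end{definition}

It is immediate that $\sup_t\|u(t)\|_2\le\|u\|_X\le\|u\|_{U^2_S}$ and that smooth step waves are dense. Conjugation and multiplication by $\ind_{[\alpha,\beta)}(t)$ do not increase these norms. For $u\in X$ we also have
\begin{equation}\label{limits}
\lim_{t\to\infty}S(-t)u(t)\ \text{exists in }L^2,\qquad
\lim_{h\downarrow0}\|\ind_{[t_0,t_0+h)}u\|_X=\|u(t_0)\|_2\quad(t_0\ge0),
\end{equation}
since both properties hold for step waves and pass to limits in $X$. Define
\[
\Var_r(u)=\sup_{0\le t_0<\dots<t_m}\Big(\sum_{k=1}^m\|S(-t_k)u(t_k)-S(-t_{k-1})u(t_{k-1})\|_2^r\Big)^{1/r}.
\]

\begin{lemma}\label{lem:var}
If $1\le r<s<\infty$ and $u\in C([0,\infty);L^2)$, then $\|u\|_{U^s_S}\lesssim\|u(0)\|_2+\Var_r(u)$.
\end{lemma}

\begin{proof}
Normalize the right-hand side to be $1$, and let $g(t)=S(-t)u(t)$. Given $n\ge0$, let $t_0=0$ and let $t_{k+1}$ be the first time after $t_k$ at which $\|g(t)-g(t_k)\|_2=2^{-n}$, or $\infty$ if there is none. This produces at most $1+2^{nr}$ intervals $[t_k,t_{k+1})$. The step wave $u_n=\sum_k\ind_{[t_k,t_{k+1})}Sg(t_k)$ stays within $2^{-n}$ of $u$ in $L^2$. Hence $u_{n+1}-u_n$ has $O(2^{nr})$ steps of size $O(2^{-n})$, and $[u_{n+1}-u_n]_s\lesssim2^{n(r/s-1)}$. Summing the telescoping series proves the lemma.
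\end{proof}

We now recall the space of \cite{MPS}. Let $P_1,P_2,P_4,\dots$ be smooth inhomogeneous Littlewood--Paley projections, and set $\|u\|_Y^2=\sum_N\|P_Nu\|_{U^2_S}^2$. For $0<T\le\infty$, the space $\Y_T$ consists of the $u\in C((-T,T);L^2)$ with finite norm
\[
\|\ind_{[0,T)}u\|_Y+\|\ind_{[0,T)}u(-t,-z)\|_Y.
\]
Up to the change of variables, $\Y=\Y_\infty$. For continuous $u$,
\begin{equation}\label{chain}
\|u\|_X\lesssim\|u(0)\|_2+\Var_2(u)\lesssim\|u\|_Y\lesssim\|u\|_{U^2_S}.
\end{equation}
The first inequality is Lemma~\ref{lem:var}. The second follows from $\|f\|_2^2\sim\sum_N\|P_Nf\|_2^2$ and the bound $\Var_2(u)\le2[u]_2$ for step waves. The third holds because $\sum_N[P_Nu]_2^2\lesssim[u]_2^2$ for step waves. It therefore suffices to prove existence and analytic dependence in $U^2_S$, and uniqueness in $X$.

\section{Linear and bilinear Strichartz estimates}\label{sec:str}

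\subsection{The lateral Strichartz estimate}

For a unit vector $e\in\R^2$, set
\[
\|F\|_{L^{r,s}_e}=\|F(t,\sigma e+\tau e^\perp)\|_{L^r_\sigma L^s_{t,\tau}},\qquad
\Gamma_e=\{\zeta:|e\cdot\nabla w(\zeta)|\ge\tfrac12|\nabla w(\zeta)|\}.
\]

\begin{proposition}\label{prop:lin}
Let $2<r,s<\infty$ with $\frac1r+\frac1s=\frac12$, and let $N>0$. If $\widehat\varphi$ is supported in $\Gamma_e\cap\{N\le|\zeta|\le2N\}$, then
\[
\|S\varphi\|_{L^{r,s}_e}\lesssim N^{\frac3r-1}\|\varphi\|_2.
\]
\end{proposition}

\begin{proof}
Since $\Gamma_e$ is a cone, scaling reduces the claim to $N=1$. Choose a real $\chi\in C_c^\infty(\{e\cdot\nabla w\ne0\})$ equal to $1$ on $\Gamma_e\cap\{1\le|\zeta|\le2\}$, and put
\[
W(\sigma)f(t,\tau)=\int e^{i(tw(\zeta)+(\sigma e+\tau e^\perp)\cdot\zeta)}\chi(\zeta)f(\zeta)\,d\zeta.
\]
The map $\zeta\mapsto(w(\zeta),e^\perp\cdot\zeta)$ has Jacobian $\pm e\cdot\nabla w$, which does not vanish on the support of $\chi$. A finite partition of unity, this change of variables and Plancherel's theorem show that $W(\sigma)$ is bounded on $L^2$, uniformly in $\sigma$.

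The operator $W(\sigma)W(\sigma')^*$ is a convolution in $(t,\tau)$. By \eqref{decay} with $\psi=\chi^2$, its kernel is $O(|\sigma-\sigma'|^{-1})$. Interpolation gives
\[
\|W(\sigma)W(\sigma')^*\|_{L^{s'}\to L^s}\lesssim|\sigma-\sigma'|^{-(1-2/s)}=|\sigma-\sigma'|^{-2/r}.
\]
By the Hardy--Littlewood--Sobolev inequality in $\sigma$, the operator $WW^*$ maps $L^{r'}_\sigma L^{s'}_{t,\tau}$ to $L^r_\sigma L^s_{t,\tau}$. Hence $W$ maps $L^2$ to $L^r_\sigma L^s_{t,\tau}$.
\end{proof}

\subsection{The bilinear estimate}

\begin{proposition}\label{prop:bil}
For $u,v\in X$ and $0<T<\infty$,
\begin{align}
\big\||D|^{1/2}(uv)\big\|_{L^2([0,\infty)\times\R^2)}&\lesssim\|u\|_X\|v\|_X,\label{bil1}\\
\|uv\|_{L^2([0,T]\times\R^2)}&\lesssim T^{1/6}\|u\|_X\|v\|_X.\label{bil2}
\end{align}
\end{proposition}

\begin{proof}
At each time we have
\begin{equation}\label{triv}
\|\widehat{uv}(t)\|_\infty\lesssim\|u(t)\|_2\|v(t)\|_2.
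\end{equation}
Together with Fatou's lemma, this justifies expanding $u$ and $v$ in series. In particular, for \eqref{bil1} it suffices to obtain the bound $[u]_p[v]_p$ for step waves.

Fix unit vectors $e_1,e_2,e_3$ at mutual angles $2\pi/3$. A frequency lies outside $\Gamma_{e_j}$ exactly when $\nabla w$ makes an angle less than $\pi/6$ with the line $\R e_j^\perp$. The three sets $\R^2\setminus\Gamma_{e_j}$ are thus disjoint and cover the plane up to a null set. We split $u$ and $v$ in frequency accordingly. The union of any two of these sets lies in the cone $\Gamma_{e_j}$ with the remaining index. So we may assume that $u$ and $v$ have their frequencies in the same cone $\Gamma_e$.

For $N\in2^{\mathbb Z}$, let $u_N$ be the sharp frequency projection of $u$ to $N\le|\zeta|<2N$. Put $\alpha_N=[u_N]_p$ and $\beta_N=[v_N]_p$. Since $2\le p\le4$, orthogonality gives
\begin{equation}\label{l4}
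\|\alpha\|_{\ell^4}\le\|\alpha\|_{\ell^p}\le[u]_p,\qquad\|\beta\|_{\ell^4}\le[v]_p.
\end{equation}
If $r,s\ge p$ and the $I_k$ are disjoint, the triangle inequality in $L^{r/p,s/p}_e$ shows that
\[
\Big\|\sum_k\ind_{I_k}(t)F_k\Big\|_{L^{r,s}_e}^p\le\sum_k\|F_k\|_{L^{r,s}_e}^p.
\]
For such exponents, Proposition~\ref{prop:lin} therefore holds for step waves, with $[\,\cdot\,]_p$ on the right. H\"older's inequality now gives, for all $M$ and $N$,
\begin{equation}\label{holder}
\|u_Mv_N\|_{L^2_{t,z}}\le\|u_M\|_{L^{8/3,8}_e}\|v_N\|_{L^{8,8/3}_e}
\lesssim N^{-1/2}\Big(\frac MN\Big)^{1/8}\alpha_M\beta_N.
\end{equation}
We use this when $M\le N$, and exchange the roles of $u$ and $v$ otherwise. The frequencies of $u_Mv_N$ are smaller than $4\max(M,N)$, so for $K\in2^{\mathbb Z}$,
\[
K^{1/2}\|(uv)_K\|_{L^2_{t,z}}\lesssim\sum_{N>K/4}\Big(\frac KN\Big)^{1/2}\gamma_N,
\qquad\gamma_N=\sum_{M\le N}\Big(\frac MN\Big)^{1/8}(\alpha_M\beta_N+\beta_M\alpha_N).
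\]
By the Young and H\"older inequalities for sequences, the $\ell^2_K$ norm of the left-hand side is $\lesssim\|\gamma\|_{\ell^2}\lesssim\|\alpha\|_{\ell^4}\|\beta\|_{\ell^4}$. With \eqref{l4}, this proves \eqref{bil1}.

Finally, use \eqref{triv} for $|\zeta|\le R$ and \eqref{bil1} for $|\zeta|>R$. This gives
\[
\|uv\|_{L^2([0,T]\times\R^2)}^2\lesssim(TR^2+R^{-1})\|u\|_X^2\|v\|_X^2,
\]
and the choice $R=T^{-1/3}$ yields \eqref{bil2}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

In this section $0<T<\infty$. When $c=0$ we also allow $T=\infty$, with the convention $|c|T^{1/3}=0$. Set
\begin{align*}
\N(u_1,u_2,u_3)&=u_3\,(c+a(D))(u_1\bar u_2)+\bar u_2\,b(D)(u_1u_3),\\
\I_T(u_1,u_2,u_3)(t)&=\int_0^{\min(t,T)}S(t-t')\N(u_1,u_2,u_3)(t')\,dt'.
\end{align*}
We write $\N(u)$ and $\I_T(u)$ when the three arguments equal $u$.

\begin{proposition}\label{prop:tri}
The map $\I_T$ extends from smooth step waves to a real trilinear map on $X^3$, with values in $U^2_S\cap C([0,\infty);L^2)$, and
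\begin{equation}\label{tri}
\|\I_T(u_1,u_2,u_3)\|_{U^2_S}\le C_0(1+|c|T^{1/3})\|u_1\|_X\|u_2\|_X\|u_3\|_X.
\end{equation}
The constant $C_0$ depends only on the constant in \eqref{ab}.
\end{proposition}

\begin{proof}
For $u_1,\dots,u_4\in X$, put
\[
\Lambda_T(u_1,u_2,u_3,u_4)=\int_0^T\big\langle(c+a(D))(u_1\bar u_2),\bar u_3u_4\big\rangle+\big\langle b(D)(u_1u_3),u_2u_4\big\rangle\,dt,
\]
with the pairings computed in Fourier variables. By \eqref{ab}, the Cauchy--Schwarz inequality and Proposition~\ref{prop:bil}, the integrals converge absolutely and
\begin{equation}\label{quad}
|\Lambda_T(u_1,u_2,u_3,u_4)|\lesssim(1+|c|T^{1/3})\prod_{j=1}^4\|u_j\|_X.
\end{equation}
Let $u_1,u_2,u_3$ be smooth step waves. Then $g(t)=S(-t)\I_T(u_1,u_2,u_3)(t)$ is continuous and $g(0)=0$. For every step wave $v=\sum_k\ind_{[t_{k-1},t_k)}S\varphi_k$ with finite $t_k$,
\[
\sum_k\langle g(t_k)-g(t_{k-1}),\varphi_k\rangle=\int_0^T\langle\N(u_1,u_2,u_3),v\rangle\,dt=\Lambda_T(u_1,u_2,u_3,v).
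\]
Taking the supremum over $\sum_k\|\varphi_k\|_2^p\le1$, we see that $\Var_{p'}(\I_T(u_1,u_2,u_3))$ is bounded by a multiple of $(1+|c|T^{1/3})\prod_j\|u_j\|_X$. Since $p'=\frac85<2$, Lemma~\ref{lem:var} gives \eqref{tri}. The extension follows by density, and its values are continuous because convergence in $U^2_S$ is uniform in time.
\end{proof}

By density, for all $u_j\in X$, $\varphi\in L^2$ and finite $t\le T$,
\begin{equation}\label{weak}
\langle\I_T(u_1,u_2,u_3)(t),S(t)\varphi\rangle=\Lambda_t(u_1,u_2,u_3,S\varphi).
\end{equation}
Thus the extension is the ordinary Duhamel integral for regular functions. By \eqref{chain}, it agrees on $\Y_T$ with the one defined through frequency truncation in \cite{MPS}. A \emph{solution} on $[0,T)$ is a function $u$ such that $\ind_{[0,T)}u\in X$ and $u=Su_0+\I_T(\ind_{[0,T)}u)$ on $[0,T)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence and analyticity.} Define $\rho$ by $6C_0(1+|c|T^{1/3})\rho^2=1$, and let $\delta=(24C_0)^{-1/2}$. The hypothesis of (i) or (ii) then reads $\|u_0\|_2<\rho/2$. By \eqref{tri}, the map
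\[
\Phi(u)=Su_0+\I_T(u)
\]
is $\frac12$-Lipschitz on the ball $\{\|u\|_X\le\rho\}$ and sends it into itself. Its fixed point $u$ satisfies $\|u\|_X\le2\|u_0\|_2<\rho$ and is a Lipschitz function of $u_0$. Since $\Phi$ is a continuous real polynomial in $(u_0,u)$ and $\|D_u\Phi\|\le\frac12$, the implicit function theorem shows that $u_0\mapsto u\in X$ is real analytic. By \eqref{tri}, $u=\Phi(u)$ is continuous in time, belongs to $U^2_S$, and is analytic in $u_0$ with values in that space. When $T=\infty$, scattering follows from \eqref{limits}.

\emph{Uniqueness.} Suppose that two solutions $u,\tilde u$ agree up to a time $t_0$, and that $\|u(t_0)\|_2<\rho$. By \eqref{limits}, $\ind_Ju$ and $\ind_J\tilde u$ have $X$ norm less than $\rho$ for some $J=[t_0,t_0+h)$. Subtracting the equations gives $\|\ind_J(u-\tilde u)\|_X\le\frac12\|\ind_J(u-\tilde u)\|_X$, so $u=\tilde u$ on $J$. Since solutions are continuous, every solution coincides with the one constructed above. In view of \eqref{chain}, this proves (i) and (ii).

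\emph{Conservation of mass.} Let $a,b,c$ be purely imaginary. Choose smooth step waves $u^n\to u$ in $X$, so that $\Phi(u^n)\to u$ as well. For $t\le T$,
\[
\|\Phi(u^n)(t)\|_2^2-\|u_0\|_2^2=2\operatorname{Re}\Lambda_t(u^n,u^n,u^n,\Phi(u^n)).
\]
By \eqref{quad} we may pass to the limit, and we obtain
\[
\|u(t)\|_2^2-\|u_0\|_2^2=2\operatorname{Re}\int_0^t\!\!\int_{\R^2}(c+a)\big|\widehat{|u|^2}\big|^2+b\,\big|\widehat{u^2}\big|^2\,d\zeta\,dt'=0.
\]
Hence the analytic time-one map given by the construction with $T=1$ sends $\B$ into itself. Iterating it proves (iii).
\end{proof}

\section{Long-time effect of the cubic term}\label{sec:long}

From now on $a,b,c$ are given by \eqref{coef}. We denote the flow by $F_t:\B\to\B$. Each $F_t$ is Lipschitz and commutes with translations.

\subsection{Failure of uniform smoothness}

We apply scaling to the first Picard iterate. Lee \cite{Lee} found a related obstruction for the mass-subcritical Schr\"odinger equation.

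\begin{proof}[Proof of Theorem~\ref{thm:false}\,\textup{(i)}]
For fixed $T<\infty$ and $\varphi\in L^2$, the fixed point equation gives
\[
F_T(\varepsilon\varphi)=\varepsilon S(T)\varphi+\varepsilon^3\I_T(S\varphi)(T)+O(\varepsilon^5).
\]
If the flow map into $L^\infty(\R;L^2)$ were $C^3$ near $0$, we would have $\|\I_T(S\varphi)(T)\|_2\lesssim\|\varphi\|_2^3$ uniformly in $T$. Pair this with $S(T)\varphi$ and use \eqref{weak}. By \eqref{bil1}, the terms containing $a$ and $b$ are $O(\|\varphi\|_2^4)$ uniformly in $T$. What remains is
\[
|c|\,\|S\varphi\|_{L^4([0,T]\times\R^2)}^4\lesssim\|\varphi\|_2^4\qquad\text{for all }T\text{ and }\varphi.
\]
Since $c\ne0$, this contradicts \eqref{scale}.
\end{proof}

The same computation shows that the factor $T^{1/3}$ in \eqref{tri} is sharp.

\subsection{Solutions outside $\Y$}

\begin{proof}[Proof of Theorem~\ref{thm:false}\,\textup{(ii)}]
For $f\in\B$, let $V(f)=\Var_2(t\mapsto F_tf)\in[0,\infty]$. By uniqueness and \eqref{chain}, a solution in $\Y$ with datum $f$ can exist only if $V(f)<\infty$. As a supremum of continuous functions, $V$ is lower semicontinuous. By Baire's theorem, it suffices to show that each open set $\{V>m\}$ is dense in $\B$.

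\smallskip
\noindent\textbf{Step 1}: \emph{$V$ is unbounded on every neighborhood of $0$.} We use a small dispersion limit in the spirit of Christ, Colliander and Tao \cite{CCT}. Let $\varepsilon>0$ be small, and take a nonzero $\varphi\in C_c^\infty(\R^2)$ with $\|\varphi\|_2+\|\varphi\|_\infty\le\varepsilon$. Put
\[
h(s,z)=\varphi(z)e^{cs|\varphi(z)|^2},\qquad h_\lambda(t,z)=\lambda h(\lambda^2t,\lambda z),\qquad T=\lambda^{-2}.
\]
Fix an integer $n\ge1$ and let $\lambda\to0$. In this step the constants in $O(\cdot)$ may depend on $n$ and $\varphi$, while those in $\lesssim$ may not. Since $c$ is imaginary, $|h|=|\varphi|$. Uniformly for $t\in[0,nT]$,
\begin{equation}\label{approx}
(\partial_t+L)h_\lambda=c|h_\lambda|^2h_\lambda+O(\lambda^3)=\N(h_\lambda)+O(\lambda^3)\qquad\text{in }L^2(\R^2).
\end{equation}
Let $u(t)=F_th_\lambda(0)$. We claim that
\begin{equation}\label{close}
\|u(kT)-h_\lambda(kT)\|_2=O(\lambda),\qquad k=0,\dots,n.
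\end{equation}

Assume this for some $k<n$. Let $H(t)=h_\lambda(kT+t)$ for $0\le t\le T$, and continue $H$ as a free wave for $t>T$. Let $\Phi(v)=Su(kT)+\I_T(v)$. From \eqref{approx} and Lemma~\ref{lem:var} with $r=1$ we get, for small $\lambda$,
\[
\|H\|_X\lesssim\varepsilon,\qquad\eta:=\|\Phi(H)-H\|_X=O(\lambda).
\]
The differential $D\Phi(H)$ has norm $\lesssim\varepsilon^2$ on $X$. For the terms containing $a$ and $b$, this is \eqref{tri} with $c=0$. For the term containing $c$, it follows from Lemma~\ref{lem:var} with $r=1$, because $T\|H\|_{L^\infty([0,T]\times\R^2)}^2\le\varepsilon^2$. On the ball $\|v-H\|_X\le2\eta$, estimate \eqref{tri} gives
\[
\|D\Phi(v)-D\Phi(H)\|=O(T^{1/3}\eta)=O(\lambda^{1/3}).
\]
Thus $\Phi$ is a $\frac12$-contraction of this ball into itself. By uniqueness, its fixed point equals $u(kT+\cdot)$ on $[0,T]$. This proves \eqref{close} for $k+1$.

Up to the $L^2$ isometry $f\mapsto\lambda f(\lambda\,\cdot)$, the function $S(-kT)h_\lambda(kT)$ is $S(-k\lambda)h(k)$, which tends to $h(k)$. Also $\|h(k)-h(k-1)\|_2=\|h(1)-h(0)\|_2$. This number is positive, since $|\varphi|$ takes arbitrarily small positive values. Hence
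\[
\liminf_{\lambda\to0}V(h_\lambda(0))\ge\sqrt n\,\|h(1)-h(0)\|_2.
\]
As $n$ is arbitrary and $\|h_\lambda(0)\|_2\le\varepsilon$, Step 1 is complete.

\smallskip
\noindent\textbf{Step 2}: \emph{$V$ is unbounded near every $f\in\B$.} Let $\tau_j$ be the translation by $(j,0)$, and let $g$ be such that $\|f\|_2+\|g\|_2$ is less than the radius of $\B$. We claim that for each $t\ge0$,
\begin{equation}\label{dec}
F_t(f+\tau_jg)-F_tf-\tau_jF_tg\to0\quad\text{in }L^2\text{ as }j\to\infty.
\end{equation}
By conservation of mass, Lipschitz continuity and iteration, it is enough to consider $t\le1$. Let $u,v,u_j$ be the fixed points of Section~\ref{sec:proof} for $T=1$ and the data $f$, $g$, $f+\tau_jg$. Since $\|u+\tau_jv\|_X<\rho$, the contraction property gives
\[
\|u_j-u-\tau_jv\|_X\le2\|\I_1(u+\tau_jv)-\I_1(u)-\I_1(\tau_jv)\|_X.
\]
The right-hand side tends to $0$ for arbitrary $u,v\in X$. Indeed, by \eqref{tri} and density we may take smooth step waves, and then every term of $\N$ containing both $u$ and $\tau_jv$ tends to $0$ in $L^1([0,1];L^2)$. This proves \eqref{dec}.

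It follows that $\tau_{-j}F_t(f+\tau_jg)\rightharpoonup F_tg$ weakly in $L^2$. Applying weak lower semicontinuity on each finite partition, we find $\liminf_jV(f+\tau_jg)\ge V(g)$. By Step 1, we can choose $g$ with $\|g\|_2$ arbitrarily small and $V(g)$ arbitrarily large.
\end{proof}

\subsection{Scattering for localized data}

We combine Proposition~\ref{prop:tri} with the classical method of decay estimates (see, for instance, \cite{KP}).

\begin{proof}[Proof of Theorem~\ref{thm:scat}]
By \eqref{decay} and scaling, the kernel of $S(1)P_N$ is $O(N^{-1})$ in $L^\infty$. It is $O(N)$ in $L^2$. This operator therefore has norm $O(N^{-1})$ from $L^1$ to $L^\infty$, norm $O(1)$ on $L^2$, and norm $O(N)$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. By interpolation, it maps $L^{7/6}$ to $L^{7/2}$ with norm $O(N^{-1/7})$, and to $L^\infty$ with norm $O(N^{-3/7})$. Summing over $N$ and rescaling, we obtain
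\begin{equation}\label{disp}
t^{8/21}\|S(t)\varphi\|_{7/2}+t^{4/7}\|S(t)\varphi\|_\infty\lesssim\|\varphi\|_{7/6},\qquad t>0.
\end{equation}
Define
\[
\|u\|_Z=\sum_{|\alpha|\le4}\|\partial_z^\alpha u\|_{U^2_S}+\sup_{t>0}\big(t^{8/21}\|u(t)\|_{7/2}+t^{4/7}\|u(t)\|_\infty\big).
\]
By Sobolev embedding, $t$ may be replaced by $1+t$ in the weights. By \eqref{disp}, $\|Su_0\|_Z\lesssim\|u_0\|_{H^4\cap L^{7/6}}$. We claim that $\|\I_\infty(u_1,u_2,u_3)\|_Z\lesssim1$ whenever $\|u_j\|_Z\le1$ for $j=1,2,3$.

Consider first the $U^2_S$ norms. The terms containing $a$ and $b$ are bounded by the Leibniz rule and \eqref{tri} with $c=0$. For the remaining term, the product estimate $\|fg\|_{H^4}\lesssim\|f\|_\infty\|g\|_{H^4}+\|f\|_{H^4}\|g\|_\infty$ gives $\|u_1\bar u_2u_3(t)\|_{H^4}\lesssim(1+t)^{-8/7}$. This is integrable, so Lemma~\ref{lem:var} applies with $r=1$.

For the decay norms, the Gagliardo--Nirenberg and Sobolev inequalities give
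\[
\|f\|_{W^{1,7/2}}\lesssim\|f\|_{7/2}^{2/3}\|f\|_{W^{3,7/2}}^{1/3}\lesssim\|f\|_{7/2}^{2/3}\|f\|_{H^4}^{1/3}.
\]
Since Riesz transforms are bounded on $L^{7/4}$, we deduce from \eqref{coef} that
\[
\|\N(u_1,u_2,u_3)(t)\|_{7/6}\lesssim\sum_j\|u_j(t)\|_{W^{1,7/2}}\prod_{k\ne j}\|u_k(t)\|_{7/2}\lesssim(1+t)^{-64/63}.
\]
The claim now follows from \eqref{disp}, because $\int_0^t(t-t')^{-\theta}(1+t')^{-64/63}dt'\lesssim t^{-\theta}$ for $0<\theta<1$.

The fixed point argument of Section~\ref{sec:proof} can thus be run in $Z\subset U^2_S$ with $T=\infty$. The conclusions follow from \eqref{chain} and \eqref{limits}.
\end{proof}

\section{Final comments}\label{sec:final}

It remains to decide whether every solution of \eqref{D} with small mass scatters in $L^2$. By Theorem~\ref{thm:false}, this cannot be proved by placing the solution in $\Y$. Scaling shows where the difficulty lies. For data of norm $\varepsilon$ whose frequencies are within $\lambda$ of $(\frac23,0)$, the cubic term has effective strength $\varepsilon^2/\lambda$, and this is unbounded on every ball of $L^2$. For such data, assertion (C) is a large data question for a perturbation of the mass-subcritical equation $\partial_tu+Lu=c|u|^2u$.

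\end{document}
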